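\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\mf}{\mathfrak}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lg}{\mathrm L\mf g}
\newcommand{\wh}{\widehat}
\newcommand{\Sg}{\mf S}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\uI}{\underline I}
\DeclareMathOperator{\Ua}{U}
\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
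\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title{Finite Generation of Ideals in Enveloping Algebras of Loop Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mf g$ be a finite-dimensional simple complex Lie algebra with loop algebra $\Lg$. Petukhov and Sierra showed that two-sided ideals of $\Ua(\Lg)$ need not be finitely generated, and that every nonzero ideal contains the kernel $I_n$ of some universal evaluation homomorphism. They expected all the $I_n$ to be finitely generated. We construct an explicit free resolution of $I_n$ and deduce that $I_n$ is finitely generated if and only if $n\le 1$. The obstruction is the Cartan $3$-form of $\mf g$. We then prove a basis theorem for all two-sided ideals: every ideal $K$ of $\Ua(\Lg)$, or of the enveloping algebra of the affine Lie algebra, has a finitely generated subideal containing a power of $K$. For $K=I_n$, the ideal generated by a single Hankel determinant will do.
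\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

Let $\kk$ be an algebraically closed field of characteristic $0$, let $\mf g$ be a finite-dimensional simple Lie algebra over $\kk$, and let $\Lg=\mf g[s,s^{-1}]$. Write $\wh{\mf g}=\Lg\oplus\kk c$ for the affine Lie algebra. Biswal and Sierra \cite{BS} proved that $\Ua(\wh{\mf g})/(c-\lambda)$ is simple when $\lambda\ne0$. The study of two-sided ideals of $\Ua(\wh{\mf g})$ thus comes down to level zero, that is, to $\Ua(\Lg)$.

Petukhov and Sierra \cite{PS} analyse this ring through the \emph{universal evaluation homomorphisms}
\[
\Phi_n:\Ua(\Lg)\to\bigl(\Ua(\mf g)[t,t^{-1}]\bigr)^{\otimes n}.
\]
The kernel $I_n$ of $\Phi_n$ consists of the elements that act as zero on every tensor product of $n$ evaluation representations. They prove that each nonzero ideal contains some $I_n$, and also that the ascending chain condition on two-sided ideals fails. Two questions arise. What is left of the Hilbert basis theorem for $\Ua(\Lg)$? Are the basic ideals $I_n$ finitely generated? The belief that they are is recorded in \cite[Remark~6.17]{PS}.

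We answer both questions. Our answer to the first is that every ideal is finitely generated up to nilpotence.

\begin{theorem}[Theorem~\ref{thm:basis}, Corollary~\ref{cor:affine}]\label{ithm:basis}
Let $K$ be an ideal of $\Ua(\Lg)$ or of $\Ua(\wh{\mf g})$. There are a finitely generated ideal $K_0$ and an integer $m\geq1$ with
\[ K^m\subseteq K_0\subseteq K. \]
\end{theorem}

One cannot ask for $K^m$ itself to be finitely generated, since \cite[Theorem~3.7]{PS} gives an ideal with no finitely generated power. Nevertheless, Theorem~\ref{ithm:basis} restores much of the ideal theory of a noetherian ring. For example, each ideal of $\Ua(\Lg)$ has finitely many minimal primes and contains a power of its radical, and finite generation can be tested at the minimal primes (Corollary~\ref{cor:primes}).

The second question has a negative answer, with a threshold independent of $\mf g$.

\begin{theorem}[Theorem~\ref{thm:threshold}]\label{ithm:threshold}
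The ideal $I_n$ is finitely generated if and only if $n\le1$.
\end{theorem}

The failure is not special to the $I_n$. If $M\neq0$ is any non-faithful representation of $\Lg$, then the common annihilator of the modules $V\otimes V'\otimes M$, for evaluation representations $V$ and $V'$, is not finitely generated (Theorem~\ref{thm:star}).

Both results rest on a description of $I_n$ by generators and relations. For $u_0,\dots,u_n\in\Lg$, put
\[
\delta_n(u_0\wedge\dots\wedge u_n)=\sum_{\sigma}\sgn(\sigma)\,(u_0s^{\sigma(0)})(u_1s^{\sigma(1)})\cdots(u_ns^{\sigma(n)})\in\Ua(\Lg),
\]
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$.

\begin{theorem}[Theorem~\ref{thm:res}]\label{ithm:res}
Let $P_n$ be the space of polynomials in $s$ of degree at most $n$. The elements $\delta_n(\omega)$ generate $I_n$ as a left ideal, and there is an explicit free resolution
\[
\cdots\to\Ua(\Lg)\otimes\ext^{n+3}\Lg\otimes\Sym^2P_n\to\Ua(\Lg)\otimes\ext^{n+2}\Lg\otimes P_n\to\Ua(\Lg)\otimes\ext^{n+1}\Lg\to I_n\to0 .
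\]
\end{theorem}

The differentials are assembled from the Chevalley--Eilenberg differentials of the Lie ideals $f\Lg$, for $f\in P_n$. It follows from the resolution that the largest quotient of $I_n$ with trivial left and right actions is the space of coinvariants of $\ext^{n+1}\Lg$. For $n=2$, the Cartan $3$-form maps this space onto $\kk[s,s^{-1}]$, which is the source of Theorem~\ref{ithm:threshold}. The determinants also absorb multiplication by symmetric functions. This makes each $I_{n-1}/I_n$ an ideal of a noetherian algebra, and leads to Theorem~\ref{ithm:basis}.

For $K=I_n$ we can name the ideal $K_0$. Let $e\in\mf g$ be a highest root vector, and let $D_{n+1}=(n+1)!\det(es^{i+j})_{0\le i,j\le n}$ be the \emph{discriminant} of \cite{PS}.

\begin{theorem}[Theorem~\ref{thm:null}]\label{ithm:null}
For $n\geq1$, the ideal generated by $D_{n+1}$ contains a power of $I_n$, and its radical is $I_n$.
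\end{theorem}

In \cite[Proposition~6.15]{PS} it is shown that an ideal containing $D_{n+1}$ contains $I_{dn}$, where $d=\dim\mf g$. Theorem~\ref{ithm:null} removes the factor $d$ for semiprime ideals, and so for annihilators of simple modules.

Several ingredients come from earlier work. A description of $I_n$ as a vector space, in terms of vanishing on diagonals, is given in \cite[Proposition~6.8]{PS}. The associated graded complex of our resolution is an Eagon--Northcott complex \cite{EN}, whose exactness we take from Eisenbud's theory of $1$-generic matrices \cite{E1}. The corresponding varieties are secant varieties of rational normal scrolls; compare \cite{CJ}. The cancellation that makes $\delta_n$ alternating is familiar from Manin matrices \cite{CFR}. For commutative rings, the conclusion of Theorem~\ref{ithm:basis} is a form of Arnold's strong finite type condition \cite{Arnold}. Its proof is analogous to Razmyslov's use of Capelli polynomials to absorb traces \cite{Raz}.

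Loop algebras are treated in \cite{PS} as a model for the Witt algebra $W=\Der\kk[s,s^{-1}]$. There the picture is different: Pham \cite{Pham} has shown that the images of the orbit homomorphisms of $\Ua(W)$ satisfy the ascending chain condition on ideals. In the same direction, the $I_n$ become finitely generated once $W$ is allowed to act (Corollary~\ref{cor:witt}).

Section~\ref{BACKGROUND} fixes notation and states the results we quote. The resolution is built in Section~\ref{DET} and applied to finite generation in Section~\ref{KERNELS}. Section~\ref{BASIS} contains the basis theorem and Section~\ref{DISC} the proof of Theorem~\ref{ithm:null}. Section~\ref{EXAMPLES} gives examples and two questions that we leave open.

\section{Background}\label{BACKGROUND}

We abbreviate $A=\kk[s,s^{-1}]$, $L=\Lg=\mf g\otimes A$, $U=\Ua(L)$ and $d=\dim\mf g$. The bracket of $L$ is $A$-bilinear, and for $u\in L$ and $f\in A$ the symbol $uf$ always means the element of $L$ given by the $A$-module structure. The algebra $U$ has coproduct $\Delta$, counit $\varepsilon$, augmentation ideal $U_+$, and PBW filtration $U_{\le m}$ with $\gr U=\Sa(L)$. It is also graded by $\deg s=1$.

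An \emph{ideal} is two-sided unless we say otherwise, \emph{finitely generated} refers to two-sided generation, and $(x)$ is the ideal generated by $x$. For a vector space $P$, let $\Sym^jP\subseteq P^{\otimes j}$ be the space of symmetric tensors. It is spanned by the tensors $f^{\otimes j}$.

For $g\in\mf g$, let $g_{\{a\}}$ be the copy of $g$ in the $a$th summand of $\mf g^{\oplus n}$, and put $(gf)_{\{a\}}=g_{\{a\}}f(t_a)$ for $f\in A$. Then
\[
\Phi_n:U\to\Ua(\mf g^{\oplus n})[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad \Phi_n(u)=u_{\{1\}}+\dots+u_{\{n\}}\quad(u\in L).
\]
In particular $\Phi_0=\varepsilon$. Put $I_n=\ker\Phi_n$ and $I_{-1}=U$, so that
\[ U=I_{-1}\supseteq I_0=U_+\supseteq I_1\supseteq I_2\supseteq\cdots. \]
For $n\geq0$ the ideal $I_n$ is prime, because $\Phi_n$ maps to a domain. The same formula defines a homomorphism $\underline\Phi_n:\Sa(L)\to\Sa(\mf g^{\oplus n})[t_1^{\pm1},\dots,t_n^{\pm1}]$. Its kernel $\uI_n$ is a Poisson ideal containing $\gr I_n$.

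Fix a highest root vector $e\in\mf g$. The elements $es^i$ commute, and the discriminants of \cite{PS} are
\[ D_m=m!\,\det(es^{i+j})_{0\le i,j\le m-1}\in U .\]
They are defined there as the elements corresponding to the squared Vandermonde determinant, and expanding one of its two factors gives the formula above.

\begin{theorem}[{\cite[Theorem~1.1, Corollary~6.14, Proposition~6.15]{PS}}]\label{thm:PS}
\leavevmode
\begin{enumerate}
\item Every nonzero ideal of $U$ contains $I_n$ for some $n$.
\item For $n\geq1$, the ideal $(D_{n+1})$ contains $I_{dn}$, and contains $D_m$ for all $m\geq n+1$.
\end{enumerate}
\end{theorem}

We also need a result from commutative algebra. A hat marks an omitted term.

\begin{theorem}[{\cite{EN,E1}; see \cite[Theorem~6.4]{E2}}]\label{thm:EN}
Let $P,E,F$ be finite-dimensional vector spaces with $\dim P=n+1\le\dim E$, and let $f_0,\dots,f_n$ be a basis of $P$. Let $E\times P\to F$, $(u,f)\mapsto uf$, be a bilinear map with $uf\ne0$ whenever $u\neq0$ and $f\ne0$. Let $\mf a\subseteq\Sa(F)$ be the ideal generated by all $\det(u_if_j)$ with $u_0,\dots,u_n\in E$.

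Then $\mf a$ is prime of codimension $\dim E-n$, and $\Sa(F)/\mf a$ is resolved by the Eagon--Northcott complex. Its term in degree $0$ is $\Sa(F)$, and its term in degree $i\geq1$ is $\Sa(F)\otimes\ext^{n+i}E\otimes\Sym^{i-1}P$. The first differential sends $u_0\wedge\dots\wedge u_n$ to $\det(u_if_j)$. The others are given by
\[
u_0\wedge\dots\wedge u_m\otimes f^{\otimes j}\mapsto\sum_i(-1)^i(u_if)\otimes u_0\wedge\dots\wedge\wh{u_i}\wedge\dots\wedge u_m\otimes f^{\otimes(j-1)} .
\]
\end{theorem}

\section{Determinants and a resolution of $I_n$}\label{DET}

\subsection{Determinants}

\begin{definition}
For $\bu=(u_0,\dots,u_n)\in L^{n+1}$ and $\bff=(f_0,\dots,f_n)\in A^{n+1}$, let
\[
\langle\bu\mid\bff\rangle=\sum_\sigma\sgn(\sigma)\,(u_0f_{\sigma(0)})\cdots(u_nf_{\sigma(n)})\in U .
\]
We call this a \emph{determinant of size $n+1$}. The determinant of size $0$ is $1$.
\end{definition}

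Let $\bu^i$ be the tuple $\bu$ with $u_i$ omitted, and $\bu^{ij}$ the tuple with $u_i$ and $u_j$ omitted. For a set $X$ of indices, let $\bu_X$ be the subtuple indexed by $X$.

\begin{lemma}\label{lem:det}
\begin{enumerate}
\item $\langle\bu\mid\bff\rangle$ is multilinear and alternating in the $u_i$, and also in the $f_j$.
\item For $y\in L$ we have $[y,\langle\bu\mid\bff\rangle]=\sum_i\langle u_0,\dots,[y,u_i],\dots,u_n\mid\bff\rangle$.
\item A determinant of size $n+1$ lies in $I_n$, and also in $U_+I_{n-1}$.
\item For $\bu\in L^{n+2}$, $\bff\in A^{n+1}$ and $g\in A$,
\[
\langle\bu\mid g,\bff\rangle=\sum_i(-1)^i(u_ig)\langle\bu^i\mid\bff\rangle+\sum_{i<j}(-1)^{i+j}\langle[u_i,u_j]g,\bu^{ij}\mid\bff\rangle .
\]
\item $\Delta\langle\bu\mid\bff\rangle=\sum\pm\langle\bu_X\mid\bff_Y\rangle\otimes\langle\bu_{X^c}\mid\bff_{Y^c}\rangle$, summed over the pairs of sets of indices with $|X|=|Y|$.
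\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only alternation in the $u_i$ needs an argument. Add to $\langle\bu\mid\bff\rangle$ the determinant in which $u_i$ and $u_{i+1}$ are exchanged. The result is the defining sum with the two adjacent factors replaced by their commutator $[u_i,u_{i+1}]f_{\sigma(i)}f_{\sigma(i+1)}$. This commutator is symmetric in $\sigma(i)$ and $\sigma(i+1)$, so the terms cancel in pairs.

(2) This follows from $[y,uf]=[y,u]f$.

(3) For every $m$,
\begin{equation}\label{eq:phidet}
\Phi_m\langle\bu\mid\bff\rangle=\sum_{\gamma:\{0,\dots,n\}\to\{1,\dots,m\}}(u_0)_{\{\gamma(0)\}}\cdots(u_n)_{\{\gamma(n)\}}\,\det\bigl(f_j(t_{\gamma(i)})\bigr).
\end{equation}
Only injective maps $\gamma$ contribute, and there are none when $m=n$. Thus $\langle\bu\mid\bff\rangle\in I_n$. The second claim follows from the expansion $\langle\bu\mid\bff\rangle=\sum_j(-1)^j(u_0f_j)\langle\bu^0\mid\bff^j\rangle$.

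(4) Collect the terms in which $g$ is paired with $u_j$; they carry the sign $(-1)^j$. Move the factor $u_jg$ to the far left. Passing a factor $u_if$ with $i<j$ leaves the commutator $([u_i,u_j]g)f$ in position $i$. After summing over the remaining permutations, these commutator terms form a determinant with $[u_i,u_j]g$ in position $i$. By (1), moving that entry to the front contributes $(-1)^i$.

(5) Each factor $u_if_j$ is primitive, so this is the usual Laplace expansion.
\end{proof}

By (1) and (2), there is a homomorphism of adjoint representations
\[
\delta_n:\ext^{n+1}L\to U,\qquad u_0\wedge\dots\wedge u_n\mapsto\langle\bu\mid1,s,\dots,s^n\rangle,
\]
and by (3) its image lies in $I_n$. We put $\delta_{-1}(1)=1$. Note that $D_{n+1}=(n+1)!\,\delta_n(e\wedge es\wedge\dots\wedge es^n)$.

\subsection{The resolution}

We now write $\bu$ also for the exterior product of the entries of a tuple. For $f\in A$, define a left $U$-linear endomorphism $d_f$ of $U\otimes\ext L$ by
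\begin{equation}\label{eq:df}
d_f(1\otimes\bu)=\sum_i(-1)^i(u_if)\otimes\bu^i+1\otimes b_f(\bu),\qquad b_f(\bu)=\sum_{i<j}(-1)^{i+j}[u_i,u_j]f\wedge\bu^{ij}.
\end{equation}
It depends linearly on $f$. If $f\neq0$, then the bijection $L\to fL$, $u\mapsto uf$, identifies $d_f$ with the Chevalley--Eilenberg differential of the Lie algebra $fL$ with coefficients in the right module $U$. Hence $d_f^2=0$.

Fix $n\geq0$, and let $P=P_n$ be the span of $1,s,\dots,s^n$. Put
\[
C_0=U,\qquad C_i=U\otimes\ext^{n+i}L\otimes\Sym^{i-1}P\quad(i\geq1).
\]
Define $\partial_i:C_i\to C_{i-1}$ by
\[
\partial_1(a\otimes\omega)=a\,\delta_n(\omega),\qquad \partial_i(x\otimes f^{\otimes(i-1)})=d_f(x)\otimes f^{\otimes(i-2)}\quad(i\geq2).
\]
The second formula gives a well-defined linear map because $d_f$ is linear in $f$.

\begin{theorem}\label{thm:res}
$C_\bullet$ is a free resolution of the left $U$-module $U/I_n$. Moreover, $\gr I_n=\uI_n$, and this ideal is generated by the symbols of the elements $\delta_n(\omega)$.
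\end{theorem}

\begin{proof}
For $i\geq2$ we have $\partial_i\partial_{i+1}=0$, since $d_f^2=0$. For $f\in P$, Lemma~\ref{lem:det}(4) gives
\[ \partial_1\partial_2(1\otimes\bu\otimes f)=\langle\bu\mid f,1,s,\dots,s^n\rangle, \]
which vanishes because $f$ is a linear combination of $1,\dots,s^n$. Thus $C_\bullet$ is a complex.

Filter $C_0$ by the PBW filtration. For $i\geq1$, place $U_{\le m}\otimes\ext^{n+i}L\otimes\Sym^{i-1}P$ in filtration degree $m+n+i$. The differentials are filtered, and the terms $b_f$ do not contribute to the associated graded complex. For $N\geq n$, put
\[
E_N=\bigoplus_{i=-N}^N\mf gs^i,\qquad F_N=\bigoplus_{i=-N}^{N+n}\mf gs^i .
\]
Since $L$ is a torsion-free $A$-module, the multiplication $E_N\times P\to F_N$ satisfies the hypothesis of Theorem~\ref{thm:EN}. The complex $\gr C_\bullet$ is the increasing union of the resulting Eagon--Northcott complexes. It is therefore exact in positive degrees. The filtrations are exhaustive and bounded below, so $C_\bullet$ is also exact in positive degrees.

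Let $\mf a_N\subseteq\Sa(F_N)$ be the ideal of minors. We claim that $\mf a_N=\uI_n\cap\Sa(F_N)$. The inclusion $\subseteq$ holds by Lemma~\ref{lem:det}(3), and both ideals are prime. It is thus enough to see that their varieties have the same dimension. By Theorem~\ref{thm:EN}, the variety of $\mf a_N$ has dimension
\[ \dim F_N-(\dim E_N-n)=n(d+1).\]
The variety of $\uI_n\cap\Sa(F_N)$ is the closure of the image of
\[
(\mf g^*\times\kk^\times)^n\to F_N^*,\qquad(\xi_a,t_a)_a\mapsto\Bigl(gf\mapsto\sum_a\xi_a(g)f(t_a)\Bigr).
\]
Evaluations at any $2n$ distinct points of $\kk^\times$ are linearly independent on the span of $s^{-N},\dots,s^{N+n}$. Hence this map has finite fibres on the open set where the $\xi_a$ are nonzero and the $t_a$ are distinct. Its image has dimension $n(d+1)$, which proves the claim.

It follows that $\uI_n$ is generated by the symbols of the $\delta_n(\omega)$. Since $\im\partial_1\subseteq I_n$, we obtain
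\[ \uI_n\subseteq\gr(\im\partial_1)\subseteq\gr I_n\subseteq\uI_n. \]
All these inclusions are equalities, and so $\im\partial_1=I_n$.
\end{proof}

\section{Finite generation of the ideals $I_n$}\label{KERNELS}

We first compute the largest quotient of $I_n$ on which $L$ acts by zero from both sides.

\begin{proposition}\label{prop:top}
For $n\geq0$, the map $\delta_n$ induces an isomorphism
\[ \ext^{n+1}L\big/L\cdot\ext^{n+1}L\ \cong\ I_n/(U_+I_n+I_nU_+). \]
\end{proposition}

\begin{proof}
Applying $\kk\otimes_U-$ to the presentation $C_2\to C_1\to I_n\to0$ gives
\[ I_n/U_+I_n\cong\ext^{n+1}L\Big/\sum_{f\in P}b_f\bigl(\ext^{n+2}L\bigr).\]
For $a\in U$ and $y\in L$,
\[ a\,\delta_n(\omega)\,y=ay\,\delta_n(\omega)-a\,\delta_n(y\cdot\omega)\equiv-\varepsilon(a)\,\delta_n(y\cdot\omega)\pmod{U_+I_n}.\]
So dividing further by $I_nU_+$ amounts to dividing by $L\cdot\ext^{n+1}L$. This subspace already contains the image of each $b_f$, because
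\[ b_f(\bu)=-\tfrac12\sum_i(-1)^i(u_if)\cdot\bu^i .\]
Indeed, each pair $i<j$ occurs twice in the sum on the right, both times with the term $(-1)^{i+j-1}[u_i,u_j]f\wedge\bu^{ij}$.
\end{proof}

Extend the Killing form of $\mf g$ to an $A$-bilinear form $\kappa:L\times L\to A$. The Cartan $3$-form
\[ \eta:\ext^3L\to A,\qquad u\wedge v\wedge w\mapsto\kappa([u,v],w), \]
is surjective and vanishes on $L\cdot\ext^3L$. By Proposition~\ref{prop:top}, there is a linear surjection $\theta:I_2\to A$ with
\begin{equation}\label{eq:theta}
\theta(\delta_2(\omega))=\eta(\omega),\qquad\theta(U_+I_2+I_2U_+)=0 .
\end{equation}
It lowers the degree in $s$ by $3$. If $I_2$ were finitely generated, the images of its generators would span $A$. Thus $I_2$ is not finitely generated.

We now spread this obstruction to many other ideals. For ideals $K$ and $Q$ of $U$, let
\[ K*Q=\ker\bigl(U\xrightarrow{\ \Delta\ }U\otimes U\to U/K\otimes U/Q\bigr). \]
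Then $\Ann(M\otimes M')=\Ann(M)*\Ann(M')$ for representations $M$ and $M'$, and $I_m*I_n=I_{m+n}$ for $m,n\geq0$.

\begin{theorem}\label{thm:star}
For every nonzero proper ideal $Q$ of $U$, the ideal $I_2*Q$ is not finitely generated.
\end{theorem}

\begin{proof}
Let $\pi:U\to U/Q$ be the projection. The map $(1\otimes\pi)\Delta$ sends $I_2*Q$ into $I_2\otimes U/Q$, so we may define
\[ \Theta=(\theta\otimes\pi)\Delta:I_2*Q\to A\otimes U/Q. \]
By \eqref{eq:theta}, $\Theta$ is a map of bimodules, where $U$ acts on the second tensor factor only. If $I_2*Q$ were finitely generated, the image of $\Theta$ would lie in $V\otimes U/Q$ for some finite-dimensional $V\subseteq A$. We show that the image involves arbitrarily high powers of $s$.

By Theorem~\ref{thm:PS}(1), there is a least $n\geq0$ with $I_n\subseteq Q$. As $I_{n-1}\not\subseteq Q$, Theorem~\ref{thm:res} provides homogeneous $v_1,\dots,v_n\in L$ with
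\[ v:=\delta_{n-1}(v_1\wedge\dots\wedge v_n)\notin Q. \]
(If $n=0$, then $v=1$.) Choose $x,y,z\in\mf g$ with $\kappa([x,y],z)=1$. For $a\in\ZZ$, put
\[
\bu=(xs^a,ys^a,zs^a,v_1,\dots,v_n),\qquad\bff=(1,s,\dots,s^{n+2}),\qquad w_a=\langle\bu\mid\bff\rangle .
\]
Then $w_a\in I_{n+2}=I_2*I_n\subseteq I_2*Q$.

Expand $\Delta(w_a)$ by Lemma~\ref{lem:det}(5), and apply Lemma~\ref{lem:det}(3) to each term. If $|X|\le2$, the second factor lies in $I_n\subseteq Q$. If $|X|\geq4$, the first factor lies in $U_+I_2$. Therefore
\[
\Theta(w_a)=\sum_{|X|=|Y|=3}\pm\,\theta\langle\bu_X\mid\bff_Y\rangle\otimes\pi\langle\bu_{X^c}\mid\bff_{Y^c}\rangle .
\]
Here $\theta\langle\bu_X\mid\bff_Y\rangle$ is a scalar multiple of $s^r$, where
\[ r=\sum_{i\in X}\deg u_i+\sum_{j\in Y}j-3. \]
For $a\gg0$, the largest value of $r$ is $3a+3n$, and it occurs only for $X=\{0,1,2\}$ and $Y=\{n,n+1,n+2\}$. For this pair, the first determinant is $\delta_2(xs^{a+n}\wedge ys^{a+n}\wedge zs^{a+n})$ and the second is $v$. Hence the coefficient of $s^{3a+3n}$ in $\Theta(w_a)$ is $\pm\pi(v)\ne0$.
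\end{proof}

For the positive direction we use an elementary fact.

\begin{lemma}\label{lem:wedge2}
If a subspace $V$ generates $L$ as a Lie algebra, then $\ext^2V$ generates $\ext^2L$ as a representation of $L$.
\end{lemma}

\begin{proof}
For $x,y,z\in L$,
\[ 2\,[x,y]\wedge z=x\cdot(y\wedge z)+y\cdot(z\wedge x)-z\cdot(x\wedge y). \]
Suppose that $x,y,z$ are Lie monomials in $V$. Then each exterior product on the right has smaller total length than the one on the left, and the lemma follows by induction on total length.
\end{proof}

\begin{theorem}\label{thm:threshold}
For $n\geq0$, the following are equivalent:
\begin{enumerate}
\item $n\le1$;
\item $\uI_n$ is finitely generated as a Poisson ideal of $\Sa(L)$;
\item $I_n$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The Lie algebra $L$ is generated by $\mf gs^{-1}+\mf g+\mf gs$. Thus $\ext^1L$ and, by Lemma~\ref{lem:wedge2}, $\ext^2L$ are finitely generated representations. Now apply Theorem~\ref{thm:res}.

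$(2)\Rightarrow(3)$. Lift a finite set of homogeneous Poisson generators of $\uI_n=\gr I_n$ to $I_n$, and let $K$ be the ideal generated by the lifts. Then $\gr K$ is a Poisson ideal containing these generators. So $\gr K=\gr I_n$, and $K=I_n$.

$(3)\Rightarrow(1)$. If $n\geq2$, then $I_n=I_2*I_{n-2}$, and Theorem~\ref{thm:star} applies.
\end{proof}

Since $U$ is a finitely generated algebra, it follows that $\im\Phi_n$ is not finitely presented for $n\geq2$. The Witt algebra $W=\Der A$ acts on $U$ by derivations, and allowing this action repairs the failure.

\begin{corollary}\label{cor:witt}
Each $I_n$ is the smallest $W$-stable ideal containing some finite subset of $U$.
\end{corollary}

\begin{proof}
The map $\Phi_n$ is $W$-equivariant when $W$ acts diagonally on $t_1,\dots,t_n$, so $I_n$ is $W$-stable. By Theorem~\ref{thm:res}, the space $I_n\cap U_{\le n+1}$ generates $I_n$, and taking symbols embeds it in $\Sa^{n+1}(L)$. The latter is a quotient of a finite direct sum of copies of $A^{\otimes(n+1)}$. Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved that finite tensor products of density modules, such as $A^{\otimes(n+1)}$, are noetherian $W$-modules. Hence $I_n\cap U_{\le n+1}$ is a finitely generated $W$-module.
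\end{proof}

\section{A basis theorem for ideals}\label{BASIS}

For $n\geq0$, put
\[
R_n=\kk[t_1^{\pm1},\dots,t_n^{\pm1}]^{\Sg_n},\qquad B_n=R_n\Phi_n(U),\qquad J_n=\Phi_n(I_{n-1})\cong I_{n-1}/I_n .
\]
Thus $B_n$ is a subalgebra of the target of $\Phi_n$, and $R_n$ is central in $B_n$. For $n=0$, all three equal $\kk$.

\begin{proposition}\label{prop:layer}
The algebra $B_n$ is left and right noetherian, and $J_n$ is an ideal of $B_n$.
\end{proposition}

\begin{proof}
Let $n\geq1$. The $R_n$-Lie algebra $\mf l=R_n\Phi_n(L)$ lies in $\mf g^{\oplus n}[t_1^{\pm1},\dots,t_n^{\pm1}]$, so it is a finitely generated $R_n$-module. Filter $B_n$ by the number of factors from $\mf l$. The associated graded ring is a finitely generated commutative $R_n$-algebra, and so $B_n$ is noetherian.

Since $J_n$ is an ideal of $\Phi_n(U)$, it remains to show that $R_nJ_n\subseteq J_n$. The power sums $p_m=t_1^m+\dots+t_n^m$, for $m\in\ZZ$, generate $R_n$. Apply \eqref{eq:phidet} to a determinant of size $n$. Only bijections $\gamma$ contribute, and for these $p_m=\sum_it_{\gamma(i)}^m$. Therefore
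\[
p_m\,\Phi_n\delta_{n-1}(u_1\wedge\dots\wedge u_n)=\sum_i\Phi_n\delta_{n-1}(u_1\wedge\dots\wedge u_is^m\wedge\dots\wedge u_n)\in J_n .
\]
By Theorem~\ref{thm:res}, the image of $\delta_{n-1}$ generates $I_{n-1}$ as a left ideal. Hence $p_mJ_n\subseteq J_n$.
\end{proof}

\begin{theorem}\label{thm:basis}
For every ideal $K$ of $U$ there are a finitely generated ideal $K_0\subseteq K$ and an integer $m\geq1$ with $K^m\subseteq K_0$.
\end{theorem}

\begin{proof}
We may assume that $K$ contains some $x\neq0$. By Theorem~\ref{thm:PS}(1), $(x)\supseteq I_N$ for some $N\geq0$. For $0\le n\le N$, the ideal $R_n\Phi_n(K)$ of the noetherian ring $B_n$ is generated by the images of finitely many elements of $K$. Let $K_0$ be the ideal of $U$ generated by all these elements together with $x$. Then $I_N\subseteq K_0$, and $\Phi_n(K)\subseteq R_n\Phi_n(K_0)$ for $0\le n\le N$. By Proposition~\ref{prop:layer},
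\[ \Phi_n(KI_{n-1})\subseteq\Phi_n(K_0)R_nJ_n=\Phi_n(K_0)J_n\subseteq\Phi_n(K_0). \]
In other words, $KI_{n-1}\subseteq K_0+I_n$. Starting from $I_{-1}=U$, induction gives $K^{n+1}\subseteq K_0+I_n$ for $0\le n\le N$. Thus $K^{N+1}\subseteq K_0$.
\end{proof}

\begin{corollary}\label{cor:primes}
Let $K$ be a proper ideal of $U$.
\begin{enumerate}
\item $K$ contains a finite product of prime ideals that contain $K$. Hence there are finitely many primes minimal over $K$, and $K$ contains a power of its radical.
\item $K$ is finitely generated if and only if the bimodule $K/(\mf pK+K\mf q)$ is finitely generated for all primes $\mf p,\mf q$ minimal over $K$.
\item If $K^2=K$, then $K$ is finitely generated.
\end{enumerate}
Moreover, $U$ satisfies the ascending chain condition on semiprime ideals.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:basis}, if an ideal lies in the union of a chain of ideals, then one of its powers lies in a member of the chain. This gives the last assertion, and (3) is immediate from the same theorem.

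(1) By the observation just made, the set of ideals for which the first assertion fails is closed under unions of chains. If this set is nonempty, it has a maximal member $K'$, which cannot be prime. So $XY\subseteq K'$ for some ideals $X,Y\supsetneq K'$. Both $X$ and $Y$ contain finite products of primes containing $K'$, and hence so does $K'$. This is a contradiction.

(2) Necessity is clear. For sufficiency, choose a finitely generated $K_0\subseteq K$ that contains a power of $K$ and satisfies $K=K_0+\mf pK+K\mf q$ for each of the finitely many pairs $\mf p,\mf q$. Put $X=K/K_0$. By (1), some product of primes minimal over $K$ lies in $K_0$, and so annihilates $X$ on both sides. For fixed $\mf q$, we have $X/X\mf q=\mf p(X/X\mf q)$ for every $\mf p$, which forces $X/X\mf q=0$. Thus $X=X\mf q$ for every $\mf q$, which forces $X=0$.
\end{proof}

\begin{corollary}\label{cor:affine}
Theorem~\ref{thm:basis} also holds for $\Ua(\wh{\mf g})$.
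\end{corollary}

\begin{proof}
By \cite[Theorem~1.1]{BS}, $\Ua(\wh{\mf g})/(c-\lambda)$ is simple for $\lambda\ne0$. This is valid over any field of characteristic $0$: a given element is defined over a finitely generated subfield, which embeds in $\mathbb C$. In particular, $\Ua(\wh{\mf g})\otimes_{\kk[c]}\kk(c)$ is simple. Thus a nonzero proper ideal $K$ contains a polynomial $q=\prod_i(c-\lambda_i)$, possibly with repeated factors.

Each ring $\Ua(\wh{\mf g})/(c-\lambda_i)$ is either simple or isomorphic to $U$. So there are finitely generated ideals $K_i\subseteq K$ and integers $m_i\geq1$ with $K^{m_i}\subseteq K_i+(c-\lambda_i)$. Multiplying these inclusions gives $K^{\sum m_i}\subseteq\sum_iK_i+(q)\subseteq K$.
\end{proof}

\section{Discriminants}\label{DISC}

We now show that a single discriminant determines $I_n$ up to radical. The main step takes place in the noetherian algebras $B_m$.

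\begin{lemma}\label{lem:disc}
Let $m\geq1$. Every prime ideal $\mf p$ of $B_m$ that contains $\Phi_m(D_m)$ contains $J_m$.
\end{lemma}

\begin{proof}
The ring $\overline R=R_m/(\mf p\cap R_m)$ is a domain, and $B_m/\mf p$ is a torsion-free $\overline R$-module. Let $F$ be an algebraic closure of the fraction field of $\overline R$. Then $B_m/\mf p$ embeds in $(B_m/\mf p)\otimes_{\overline R}F$. Divide the latter by an ideal maximal among those meeting $B_m/\mf p$ in zero. The quotient $B$ is a prime $F$-algebra that contains $B_m/\mf p$ and is generated by the image of $L$. We must show that $I_{m-1}$ maps to zero in $B$.

Write $\prod_{a=1}^m(s-t_a)=\sum_jr_js^j$, with $r_j\in R_m$, and let $f\in F[s]$ be the image of this polynomial. Then $f$ is monic and $f(0)\neq0$. Since $\sum_jr_j\Phi_m(us^j)=0$ for all $u\in L$, the algebra $B$ is a quotient of the enveloping algebra of the $F$-Lie algebra $\mf g\otimes C$, where $C=F[s]/(f)$. Factor $f=\prod_b(s-\alpha_b)^{m_b}$ with distinct $\alpha_b$. Then
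\[ C=\prod_bF[\epsilon_b]/(\epsilon_b^{m_b}),\]
where $\epsilon_b=s-\alpha_b$ in the $b$th factor and $\epsilon_b^0$ denotes the identity of that factor. Put $e_b=e\otimes\epsilon_b^{m_b-1}$.

Consider the bilinear form $(g,h)\mapsto e\otimes gh$ on $C$, with values in the commutative algebra $\Sa_F(e\otimes C)$. Its determinant in the basis $1,s,\dots,s^{m-1}$ is the image of $D_m/m!$. In the basis formed by the $\epsilon_b^i$, its matrix is block diagonal, and the $b$th block has $e_b$ along the antidiagonal and zeros below it. So the image of $D_m$ is a nonzero scalar multiple of $\prod_be_b^{m_b}$, and this product vanishes in $B$.

The images of the factors $\mf g\otimes F[\epsilon_b]/(\epsilon_b^{m_b})$ commute with one another and generate $B$. Hence the product of the ideals of $B$ generated by the $e_b^{m_b}$ is zero. As $B$ is prime, $e_b^{m_b}=0$ in $B$ for some $b$.

We claim that $e_b=0$ in $B$. This is clear if $m_b=1$. If $m_b\geq2$, then $\mf k=\mf g\otimes F\epsilon_b^{m_b-1}$ is an abelian ideal of $\mf g\otimes C$. In characteristic $0$, a prime ideal of the enveloping algebra of a finite-dimensional Lie algebra meets the enveloping algebra of any Lie ideal in a prime ideal \cite[Proposition~3.3.4]{Dix}. So the image of $\Ua(\mf k)$ in $B$ is a commutative domain, and the claim follows.

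Since $\mf g$ is simple, all of $\mf g\otimes F\epsilon_b^{m_b-1}$ now maps to zero in $B$. Let $g=f/(s-\alpha_b)$, which is monic of degree $m-1$. Then $gC=F\epsilon_b^{m_b-1}$, so $ug$ maps to zero for every $u\in L$. Extending determinants $F$-linearly, we find that in $B$
\[ \delta_{m-1}(\bu)=\langle\bu\mid1,s,\dots,s^{m-2},g\rangle=0 .\]
By Theorem~\ref{thm:res}, $I_{m-1}$ maps to zero in $B$.
\end{proof}

\begin{theorem}\label{thm:null}
For each $n\geq1$ there is $r\geq1$ with $I_n^r\subseteq(D_{n+1})\subseteq I_n$. In particular, $I_n$ is the radical of $(D_{n+1})$.
\end{theorem}

\begin{proof}
The second inclusion holds by Lemma~\ref{lem:det}(3). Let $m\geq1$. The ideal of $B_m$ generated by $\Phi_m(D_m)$ is $R_m\Phi_m(UD_mU)$. Since $B_m$ is noetherian, Lemma~\ref{lem:disc} shows that this ideal contains $J_m^k$ for some $k$. By Proposition~\ref{prop:layer},
\[ J_m^{k+1}\subseteq\Phi_m(UD_mU)R_mJ_m\subseteq\Phi_m(UD_mU). \]
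That is, $I_{m-1}^{k+1}\subseteq(D_m)+I_m$. Apply this successively for $m=n+1,\dots,dn$. By Theorem~\ref{thm:PS}(2), a power of $I_n$ lies in $(D_{n+1})+I_{dn}=(D_{n+1})$. The last statement follows because $I_n$ is prime.
\end{proof}

\begin{corollary}
Let $M$ be a semisimple representation of $\Lg$, of any dimension, and let $n\geq1$. Then $I_nM=0$ if and only if $D_{n+1}M=0$.
\end{corollary}

\begin{proof}
The annihilator of $M$ is an intersection of primitive ideals, so it is semiprime.
\end{proof}

\section{Examples and questions}\label{EXAMPLES}

\begin{example}
Let $\mf g=\mf{sl}_2$ with standard basis $e,h,f$, and write $x_i=xs^i$. For $j\in\ZZ$, put
\[ w_j=\sum_\sigma\sgn(\sigma)\,e_{j+\sigma(0)}\,h_{\sigma(1)}\,f_{\sigma(2)}\in I_2, \]
where $\sigma$ runs over the permutations of $\{0,1,2\}$. Then $\theta(w_j)=\kappa([e,h],f)s^j=-8s^j$. By \eqref{eq:theta}, no $w_j$ lies in the ideal generated by the others. Also $\theta(D_3)=0$, so no nonzero linear combination of the $w_j$ lies in $(D_3)$, although this ideal contains a power of $I_2$.
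\end{example}

\begin{example}
Let $\mf g$ be arbitrary. For each subspace $V\subseteq A$, the space $\theta^{-1}(V)$ is an ideal of $U$, and distinct subspaces give distinct ideals. Each of them contains $U_+I_2$, and hence contains both $I_2^2$ and $I_3$. Thus the lattice of all subspaces of $A$ embeds in the lattice of ideals lying between $I_3$ and $I_2$, and all the resulting ideals have radical $I_2$.
\end{example}

We leave two questions open. First, Corollary~\ref{cor:primes}(2) says that a prime ideal $\mf p$ is finitely generated exactly when the bimodule $\mf p/\mf p^2$ is, but we do not have a list of the primes with this property. Second, our proof of Theorem~\ref{thm:basis} gives an exponent that depends on $K$. We know no example in which the exponent $2$ does not suffice.

\end{document}
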